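\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Fb}{\overline{F}}

\begin{document}

\title{The flavour problem and rigid vacuum alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that family symmetry can control all the flavour changing soft terms of a Pati-Salam model, for any goldstino direction and with every coupling allowed to depend on the hidden sector. An exact inequality first shows that this requires a Cabibbo angle which is almost independent of the fields that break supersymmetry. We then construct models based on $S_4\otimes U(1)_F$ in which the flavon directions are independent of every coupling, to all orders in the operator expansion. They exist for a dense set of CKM matrices, and we give a realistic example. For a general K\"ahler potential the left-handed squark mixings and the down-type trilinears are no larger than in minimal flavour violation, which is the best that a family symmetry can enforce. The right-handed mixings are smaller still, and the charged sleptons obey the same bounds as the down squarks.
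\end{abstract}

\section{Introduction}

A supersymmetric theory of flavour has two jobs. It must produce the fermion masses and mixings, and it must keep the sfermions from spoiling the observed suppression of flavour change. A single slepton mass insertion, for example, gives
\begin{equation}
BR(\mu\to e\gamma)\sim\frac{\alpha^3}{G_F^2}\,
\frac{|(m^2_{\tilde L})_{12}|^2}{\tilde m^8}\tan^2\beta ,
\end{equation}
and the limit on this rate is now $1.5\times10^{-13}$ \cite{MEG}. Following King and Peddie \cite{KP}, we call an off-diagonal soft term primordial if it is present in the super-CKM (SCKM) basis before any running.

In \cite{KP} the primordial terms were studied for $U(1)$ and $SU(3)$ family symmetries. The main obstacle is that the fields which generate the Yukawa couplings have F-terms, and these misalign the trilinears \cite{Aterms}. The F-terms can be suppressed if the flavon K\"ahler potential is canonical and the visible superpotential does not involve the hidden sector \cite{AKMR}. In $A_4$ lepton models it is known that the effect disappears if the F-terms are parallel to the flavon VEVs, and that generically they are not \cite{FHM}. With generic coefficients, the closest approach to minimal flavour violation (MFV) \cite{MFV} that we know of in a unified model is the $SU(5)\otimes S_4\otimes U(1)$ theory of \cite{DKL} (see also \cite{D27}). Its down-type trilinears still have $A_{12}/y_2\sim\lambda m_{3/2}$, where $\lambda\approx0.22$. MFV would give $\lambda^5m_{3/2}$. Discrete versions of MFV have been studied at the level of spurions \cite{ZF}, without a model for their VEVs.

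Here we reach $\lambda^5m_{3/2}$ with generic coefficients and unsuppressed F-terms. Section 2 finds a necessary condition, section 3 builds models which meet it, and section 4 derives the bounds on all the soft terms, eqs.~(\ref{LR}) and (\ref{main}).

\section{$U(1)$ and $SU(3)$ family symmetry}

Let $z^m$ be the Standard Model singlets with VEVs, including moduli, flavons and unified Higgs fields, and write $\D=F^m\partial_m$. In each charge sector take $W=f^TYf^ch$, with K\"ahler metrics $Z_L$, $Z_R$, $Z_h$, and let $K$ be the K\"ahler potential of the singlets. For zero vacuum energy, and up to an overall factor in $A$ and $Y$, the soft terms are \cite{KL,CLP}
\begin{align}
A&=\D Y+Y\,\D(K-\ln Z_h)-\Gamma_L^TY-Y\Gamma_R ,\qquad \Gamma=Z^{-1}\D Z,\label{A}\\
m^2&=m_{3/2}^2Z-\overline{\D}\D Z+(\overline{\D}Z)Z^{-1}(\D Z)+\mbox{D-terms}.\label{m2}
\end{align}
The $F^m$ are held fixed when differentiating. We first turn the estimate $A\supset F_\Phi\partial_\Phi Y$ of \cite{KP,Aterms} into a bound which does not refer to a texture.

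At the vacuum, a K\"ahler transformation sets $K=\partial K=0$, and holomorphic linear redefinitions of the matter and Higgs fields set $Z=1$, $\partial Z=0$. The canonical Yukawa matrix is then holomorphic to first order in $\delta z$, and $A=\D Y$. Hence $\D(YY^\dagger)=AY^\dagger$. Let $P_i$ project onto the eigenvalue $y_i^2$ of $YY^\dagger$. First order perturbation theory gives
\begin{equation}
\D P_i=\sum_{k\ne i}\frac{P_kAY^\dagger P_i+P_iAY^\dagger P_k}{y_i^2-y_k^2}.
\end{equation}
We insert this in the derivative of $|V_{i\alpha}|^2={\rm tr}\,P^u_iP^d_\alpha$. In the SCKM basis $(AY^\dagger)_{ik}=A_{ik}y_k$, so the triangle inequality gives
\begin{equation}\label{bound}
|V_{i\alpha}|\,\bigl|\D\ln|V_{i\alpha}|^2\bigr|\le
\sum_{k\ne i}\omega^u_{ik}|V_{k\alpha}|+\sum_{\beta\ne\alpha}\omega^d_{\alpha\beta}|V_{i\beta}|,
\qquad
\omega_{ik}=\frac{|A_{ik}|y_k+|A_{ki}|y_i}{|y_i^2-y_k^2|}.
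\end{equation}
This holds for any K\"ahler potential and any family group.

If the trilinears are of MFV size, then $(\omega_{12},\omega_{13},\omega_{23})\lesssim(\lambda^5,\lambda^3,\lambda^2)m_{3/2}$. For $V_{us}$ all four terms on the right of (\ref{bound}) are then $O(\lambda^5m_{3/2})$, and so
\begin{equation}\label{need}
\bigl|\D\ln|V_{us}|^2\bigr|\lesssim\lambda^4m_{3/2}.
\end{equation}

In the $U(1)$ model of \cite{KP}, $|V_{us}|\propto|\Phi|$ at leading order. The flavon contributes $F_\Phi/\Phi\sim m_{3/2}$ to the left side of (\ref{need}). Barring a cancellation, some trilinear must exceed its MFV size by a factor of order $\lambda^{-4}$. In the $SU(3)$ model $V_{us}$ is a ratio of VEVs and independent couplings, and the same conclusion follows once these depend on the hidden sector. Moving the Cabibbo angle to the up sector, as in \cite{NS}, only moves the misalignment to $A^u$. To satisfy (\ref{need}) for all goldstino directions, we look for mixing angles which do not depend on any coupling.

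\section{$S_4$ family symmetry}

We take the symmetry to be
\begin{equation}
SU(4)_{PS}\otimes SU(2)_L\otimes SU(2)_R\otimes S_4\otimes U(1)_F\otimes Z_4^N ,
\end{equation}
together with matter parity. The triplet of $S_4$ is the one given by the rotations of a cube. The left-handed matter $F=(4,2,1)$ is a triplet, and the three $\Fb^i=(\overline4,1,2)$ are singlets. The flavons are a singlet $\Phi$, six triplets $\phi^u_i,\phi^d_i$, and some auxiliary triplets, one of which we call $s$. The use of one flavon for each Yukawa column follows \cite{King}.

The moduli and the fields $H,\overline H$ which break the Pati-Salam group are family neutral. There are two bidoublets $h_u,h_d$, and we assume that the only light doublets are $H_u\subset h_u$ and $H_d\subset h_d$. We assume Green-Schwarz anomaly cancellation and neglect non-perturbative terms. The cutoff $M$ is set to one.

Under $U(1)_F$, $\Phi$ has charge $-1$ and a triplet flavon $\phi$ has charge $-n_\phi$, where
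\begin{equation}\label{charges}
n_{\phi^u_i}=(9,5,1),\qquad n_{\phi^d_i}=n_{\phi^u_i}+n_b-1,\qquad n_{\rm aux}=n_b+6,
\end{equation}
for an integer $n_b\ge2$. Each auxiliary has unit charge under a $Z_4$ of its own. There are four more factors: $\phi^u_i$ and $\phi^d_i$ have unit charge under $Z_4^{(i)}$, and all the $\phi^d_i$ have unit charge under $Z_4^{d}$. The fields $F$, $\Fb^i$, $h_u$, $h_d$ have the Abelian charges of $s$, $(\phi^u_is)^{-1}$, $1$, $\phi^u_i/\phi^d_i$ respectively. These charges allow
\begin{align}
\mbox{Yukawa:}&\quad \sum_i\left[c^u_i\,(F\cdot\phi^u_i)\,\Fb^ih_u+c^d_i\,(F\cdot\phi^d_i)\,\Fb^ih_d\right],\label{yuk}\\
\mbox{Majorana:}&\quad \sum_{i\le j}b_{ij}\,(\phi^u_i\cdot s)(\phi^u_j\cdot s)\,\Fb^i\Fb^jHH+\mbox{other contractions}.\label{maj}
\end{align}
The dot product is bilinear. Every coefficient is an arbitrary function of the moduli and of $H\overline H$, so after Pati-Salam breaking there are independent $c^f_i$ for $f=u,d,e,\nu$.

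No operator with other flavon content can correct (\ref{yuk}). In a flavon monomial, let $e_i$ count the factors of $\phi^u_i$ and $\phi^d_i$, let $e_d$ count all factors of type $\phi^d$, and let $e_\xi$ and $e_\Phi$ count the factors of an auxiliary $\xi$ and of $\Phi$. The $Z_4$ charges fix $e_i$, $e_d$ and $e_\xi$ modulo four, while $U(1)_F$ fixes
\begin{equation}\label{count}
\sum_i n_{\phi^u_i}e_i+(n_b-1)e_d+(n_b+6)\sum_\xi e_\xi+e_\Phi .
\end{equation}
Call a monomial \emph{primitive} if it has no $\Phi$, all its counts are below four, and it does not contain both a $\phi^u$ and a $\phi^d$. Any monomial with the same charges has counts at least as large. The weights in (\ref{count}) are positive, so the counts are equal. Since $e_d$ is $0$ or $\sum_ie_i$, they determine the flavon content. A primitive monomial is therefore the only one with its charges. This applies to (\ref{yuk}) and to all the alignment terms below.

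We align the flavons with driving fields \cite{AF} and orthogonality conditions \cite{King,AKLS}. Define
\begin{equation}
a*b=(a_2b_3+a_3b_2,\;a_3b_1+a_1b_3,\;a_1b_2+a_2b_1).
\end{equation}
Since $3\otimes3=1\oplus2\oplus3\oplus3'$, two triplets form just one singlet $a\cdot b$ and one doublet $(ab)_2$. Three triplets form just one singlet $(a\times b)\cdot c$ and one $1'$, which is $(a*b)\cdot c$. Let $w$ be one of these four contractions of a primitive monomial. A driving field $O$ with the conjugate quantum numbers has a single coupling to flavons, $g\,O\,w$. Its F-term imposes $w=0$, whatever the non-zero value of $g$.

We start with five auxiliaries $\eta_1,\eta_2,\eta_3,s,\chi$ and impose
\begin{equation}\label{seed}
(\eta_i*\eta_i)\cdot \eta_j=0\quad(i\ne j),\qquad (ss)_2=0,\qquad \chi\cdot\chi=\eta_2\cdot\chi=0 .
\end{equation}
These are solved by taking $\eta_i$ along the $i$th axis, $s\propto(1,1,1)$ and $\chi\propto(1,0,i)$. This solution is non-degenerate, meaning that the linearised equations allow only changes of length. Indeed the variation of the first equation is proportional to $\delta(\eta_i)_k$, with $k\ne i,j$. The second reads $s_1^2=s_2^2=s_3^2$. The last two have independent gradients in $\chi$.

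Each further flavon $\phi$ is fixed by two conditions
\begin{equation}\label{step}
\ell\cdot\phi=\ell'\cdot\phi=0,
\end{equation}
where $\ell$ and $\ell'$ are linearly independent, and each has the form $a$, $a\times b$ or $a*b$ in earlier flavons. Then $\phi\propto\ell\times\ell'$. The Jacobian is block triangular, so the solution remains non-degenerate.

Regard directions as points of the projective plane. With $\ell=a\times b$ and $\ell'=c\times d$, eq.~(\ref{step}) puts $\phi$ at the intersection of the lines $ab$ and $cd$. Von Staudt's classical constructions \cite{RG} add, subtract, multiply and divide coordinates using only this operation. Starting from the frame $\eta_1,\eta_2,\eta_3,s$ and the point $\chi$, they give any point with coordinates in $\mathbb{Q}(i)$ in finitely many steps.

Now let $V$ be a unitary matrix whose columns point in such directions. We construct an auxiliary along each column, and require $\phi^d_j$ to have zero dot product with those along the two columns $k\ne j$. We fix $\phi^u_j$ in the same way using the $\eta_k$. Then $\phi^d_j$ lies along the $j$th column of $V^*$, and (\ref{yuk}) gives
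\begin{equation}\label{Y}
Y^{u,\nu}={\rm diag}(y^{u,\nu}_i),\qquad Y^{d,e}=V^*\,{\rm diag}(y^{d,e}_i),
\end{equation}
with $V$ independent of every field and coupling. We call such an alignment rigid. The allowed $V$ are dense in $U(3)$, since they include $(1-iX)(1+iX)^{-1}$ for all Hermitian $X$ with entries in $\mathbb{Q}(i)$. Orthogonal Yukawa columns are familiar from form dominance in the neutrino sector \cite{CK}. Here they are exact in all four sectors at once.

\begin{table}[htbp]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
$\phi$ & $\ell$ & $\ell'$ & direction of $\vev\phi$\\
\hline
$\xi_1$ & $s$ & $\eta_3\times s=(-1,1,0)$ & $(1,1,-2)$\\
$\xi_2$ & $\xi_1$ & $\eta_1\times\xi_1=(0,2,1)$ & $(5,-1,2)$\\
$\xi_3$ & $\eta_3\times\xi_2=(1,5,0)$ & $\eta_2*\xi_1=(-2,0,1)$ & $(5,-1,10)$\\
$\xi_4$ & $\xi_3$ & $\eta_2\times\xi_1=(-2,0,-1)$ & $(1,-15,-2)$\\
$\xi_5$ & $\eta_3$ & $s\times\xi_4=(13,3,-16)$ & $(3,-13,0)$\\
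$\xi_6$ & $\xi_3$ & $\eta_2*\xi_1=(-2,0,1)$ & $(1,25,2)$\\
$\xi_7$ & $\eta_1$ & $s\times\xi_6=(-23,-1,24)$ & $(0,24,1)$\\
$\xi_8$ & $\xi_3$ & $\chi$ & $(1,5+10i,i)$\\
$\xi_9$ & $\xi_3$ & $\eta_2*\chi=(i,0,1)$ & $(1,5-10i,-i)$\\
$\xi_{10}$ & $\xi_7$ & $\eta_3*\xi_8=(5+10i,1,0)$ & $(1-2i,-25,600)$\\
\hline
$\phi^d_3$ & $\xi_7$ & $\eta_3*\xi_9=(5-10i,1,0)$ & $(1+2i,-25,600)$\\
$\phi^d_1$ & $\xi_{10}$ & $\xi_5$ & $(3900,900,31+13i)$\\
$\phi^d_2$ & $\xi_{10}=\phi^{d*}_3$ & $\phi^d_3\times\xi_5=2\phi^{d*}_1$ & $(\phi^d_3\times\phi^d_1)^*$\\
$\phi^u_i$ & $\eta_j$ & $\eta_k$ & $i$th axis\\
\hline
\end{tabular}
\caption{A rigid alignment with realistic mixing. Each row imposes (\ref{step}). Products are evaluated on the vectors in the last column, and $i,j,k$ are distinct in the last row.}
\label{tab:align}
\end{table}

Table~\ref{tab:align} gives an example. Its first and third columns of $V$ are proportional to $(3900,900,31-13i)$ and $(1-2i,-25,600)$, so
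\begin{equation}\label{ckm}
|V_{us}|=0.2250,\quad |V_{cb}|=0.0416,\quad |V_{ub}|=0.00372,\quad
\bar\rho+i\bar\eta=\tfrac{13}{75}(1+2i).
\end{equation}
The measured values are $0.2250(7)$, $0.0418(8)$, $0.00373(9)$ and $0.159(9)+0.352(7)i$ \cite{PDG}, so the largest deviation is about $1.5\sigma$. The table was chosen to match these numbers and does not predict them. Eq.~(\ref{ckm}) is before canonical normalisation and running, which can change $V_{cb}$ and $V_{ub}$ by factors of order one.

It remains to fix the lengths. For each triplet we add a $Z_4$-neutral singlet $P_\phi$ of charge $4n_\phi$, with
\begin{equation}\label{length}
W\supset P_\phi\left(I_4(\phi)-\Phi^{4n_\phi}+\cdots\right).
\end{equation}
Here $I_4$ is $(\phi\cdot\phi)^2$ or $\sum_k\phi_k^4$, chosen to be non-zero on the direction of $\phi$. Both vanish only if the $\phi_k^2$ are the three cube roots of one number, which is impossible for a direction in $\mathbb{Q}(i)$. The dots stand for all other allowed terms. If we write $\phi=\Phi^{n_\phi}\hat\phi$, the F-term equations do not involve $\Phi$. Without the dots they have a non-degenerate solution with $\hat\phi\ne0$. By the implicit function theorem it persists for an open set of couplings, which we take to give $|\hat\phi|\sim1$.

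All flavons have $U(1)_F$ charges of one sign, so $W$ has no term made of flavons alone. Our solution, with all driving fields zero, is therefore F-flat. There are three driving components for each triplet, and the Jacobian of their F-terms with respect to the triplets is invertible. All these fields are massive, and terms with two or more driving fields do not change this.

Finally, the Fayet-Iliopoulos term of $U(1)_F$ sets $\vev\Phi=\epsilon$. Taking $\epsilon^2=\lambda$ gives the Froggatt-Nielsen \cite{FN} hierarchy
\begin{equation}\label{sizes}
|\phi^u_i|\sim y_tr_i,\qquad|\phi^d_i|\sim y_br_i,\qquad|\phi_{\rm aux}|\sim y_b\lambda^3,\qquad r=(\lambda^4,\lambda^2,1),
\end{equation}
with $y_t=\epsilon\approx0.47$ and $y_b=\epsilon^{n_b}$. As in \cite{KP}, the steeper up-type hierarchy and the differences between quarks and leptons are put into the $H\overline H$ dependence of the $c^f_i$. The six $b_{ij}$ make the Majorana matrix a general symmetric one, so the see-saw can accommodate any neutrino masses and mixings.

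\section{Soft terms from $S_4$ family symmetry}

We work at leading order in $m_{3/2}/M_\phi$, where $M_\phi$ is the smallest mass of the triplets and driving fields. These fields can then be replaced by their supersymmetric solution \cite{BGS}. Power counting in (\ref{length}) suggests $M_\phi\sim\epsilon^{3n_b+24}M$, so the cutoff should be high. Since the flavon directions are the same for all values of the light fields,
\begin{equation}\label{Fphi}
F_\phi=\D\phi=x_\phi\,\phi .
\end{equation}
We allow the $x_\phi$ to be unrelated complex numbers of order $m_{3/2}$.

Suppose first that the metrics of the left-handed fields are family universal and those of the right-handed fields are diagonal. Because $\D V=0$, eqs.~(\ref{A}), (\ref{m2}) and (\ref{Y}) show that \emph{every soft term is exactly diagonal in the SCKM basis}. This holds for F-terms of the moduli, of $\Phi$ and of $H,\overline H$, which are the three sources isolated at benchmark points B, C and D of \cite{KP}. It also holds for the $U(1)_F$ D-term.

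We now allow the most general metrics. Write $\theta=(\lambda^3,\lambda^2,1)$, and assume the following.
\begin{enumerate}
\item The VEVs obey (\ref{sizes}) with $y_b\le y_t\lesssim1$, and $|V_{ij}|,|V_{ji}|\lesssim\theta_i/\theta_j$ for $i<j$.
\item In each sector $f=u,d,e$, the $y_i$ in (\ref{Y}) are non-zero and $|y_i/y_j|\lesssim r_i/r_j$ for $i<j$.
\item The quantities $x_\phi$, $\D\ln y_i$, $\D K$ and $\D\ln Z_h$ are $O(m_{3/2})$, and the D-terms are $O(m_{3/2}^2)$.
\item The metrics $Z_L,Z_R$ have eigenvalues of order one. They are power series in the triplets and their conjugates, and converge absolutely on a polydisc which contains the vacuum with a fixed margin. The same is true of their derivatives in (\ref{A}) and (\ref{m2}), and the absolute sums are $O(1)$ in units of $m_{3/2}$.
\end{enumerate}
The last two are the usual statement that operator coefficients are of order one. All estimates are for small $\lambda$, with constants that depend only on those in this list.

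For $(ij)=(12),(13),(23)$ define the symmetric arrays
\begin{equation}\label{LR}
L_{ij}=\kappa\,\theta_i\theta_j=\kappa\,(\lambda^5,\lambda^3,\lambda^2),\qquad
R_{ij}=\frac{r_i}{r_j}L_{ij}=\kappa\,(\lambda^7,\lambda^7,\lambda^4),
\end{equation}
where $\kappa=y_b^2$ for $f=u$ and $\kappa=y_t^2$ for $f=d,e$. Our main result is that, after canonical normalisation and in the SCKM basis,
\begin{equation}\label{main}
\boxed{\;
\begin{aligned}
|(m^2_{LL})_{ij}|&\lesssim m_{3/2}^2L_{ij}, &\qquad |(m^2_{RR})_{ij}|&\lesssim m_{3/2}^2R_{ij},\\
|A_{ij}|&\lesssim m_{3/2}\,|y_j|L_{ij}, & |A_{ji}|&\lesssim m_{3/2}\,|y_j|R_{ij},
\end{aligned}
\qquad i<j.\;}
\end{equation}
To prove this we bound the left-handed metric, then the right-handed metric, and then the transformation to the SCKM basis.

By (\ref{Fphi}), $\D$ acts on the triplets by multiplying each monomial by a number which depends only on its flavon content. So does the derivative along the $U(1)_F$ orbit, which enters the D-term. Each derivative of $Z$ that we need is thus a series with the same selection rules as $Z$. Let $N$ be any of these series, in units of $m_{3/2}$. By absolute convergence, an entry of $N$ is $O(\rho)$ if each of its monomials contains a bounded number of factors whose product is $O(\rho)$. We count a component and its conjugate alike.

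We need only the sign changes in $Z_4^N$. Every monomial in $N$ is even in each auxiliary, even in the $\phi^d$ taken together, and even in all triplets taken together. Combining the overall sign with $S_4$ gives all permutations of the three axes and the reflection $\Pi_k$ of each axis. Let $S_k$ be $\Pi_k$ followed by a change of sign of $\phi^u_k$, $\phi^d_k$ and $\Fb^k$. The components $(\phi^{u,d}_m)_m$ are even under every $S_k$. The component $(\phi^d_m)_l$ with $l\ne m$ is odd under $S_l$ and $S_m$ only, and we call it a link between $l$ and $m$. Its size is $y_br_m|V_{lm}|$. The corresponding components of the $\phi^u$ vanish.

Consider the left-handed fields. By assumption 1, component $k$ of any triplet is $O(y_t\theta_k)$, and it is $O(y_b\theta_k)$ for a $\phi^d$ or an auxiliary. For $k\ne l$ the entry $N_{kl}$ is odd under $\Pi_k$ and $\Pi_l$, so each monomial contains a component $k$ and a component $l$. It is also odd under $S_k$, so it contains a link or an auxiliary. By evenness it then has at least two factors which carry $y_b$. Therefore
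\begin{equation}\label{Nup}
N_{kl}=O(y_b^2\theta_k\theta_l),\qquad k\ne l.
\end{equation}

Monomials made only of third components are unchanged when axes 1 and 2 are exchanged, so they cancel in $N_{22}-N_{11}$. The remaining ones are even under $\Pi_1$ and $\Pi_2$, and have at least two components with index 1 or 2. Thus $N_{22}-N_{11}=O(y_t^2\lambda^4)$. The term with no triplets is proportional to the unit matrix, so $N_{33}-N_{11}=O(y_t^2)$. Altogether
\begin{equation}\label{Ndown}
N_{kl}=N_{11}\delta_{kl}+O(y_t^2\theta_k\theta_l).
\end{equation}
The subgroup of $S_4$ which preserves the third axis here plays the part of the $U(2)$ of \cite{U2}. For $f=d,e$ we put $F=VF'$, which makes (\ref{Y}) diagonal and replaces $N$ by $V^\dagger NV$. This preserves the form (\ref{Ndown}), since $\sum_k\theta_k|V_{ki}|=O(\theta_i)$. So in each sector $N_{ij}=O(L_{ij})$ for $i\ne j$, in a constant basis where $Y$ is diagonal.

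Now consider the right-handed fields, with $i<j$. By $Z_4^{(i)}$ and $Z_4^{(j)}$, each monomial of $N_{ij}$ contains a flavon of family $i$ and one of family $j$, which supply $r_ir_j$. If it contains an auxiliary then it contains two, which supply $y_b^2\lambda^6$. If not, we use the fact that it is odd under $S_i$ and $S_j$ and even under the third $S_k$. Its links must then join $i$ to $j$, directly or through $k$. They supply at most $\theta_i/\theta_j$, and the even number of $\phi^d$ supplies $y_b^2$. In both cases
\begin{equation}\label{NR}
N_{ij}=O(y_b^2r_ir_j\theta_i/\theta_j)=O\bigl(y_b^2(\lambda^7,\lambda^7,\lambda^4)\bigr)=O(R_{ij}).
\end{equation}

Say that a matrix is of type $L$ if its diagonal is $O(1)$ and its other entries are $O(L_{ij})$, and define type $R$ in the same way. For distinct $i,j,k$, eq.~(\ref{LR}) gives
\begin{equation}\label{alg}
L_{ik}L_{kj}\lesssim\theta_k^2L_{ij},\qquad R_{ik}R_{kj}\lesssim\theta_k^2R_{ij}.
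\end{equation}
Each type is therefore closed under products. By the Cayley-Hamilton theorem $Z^{-1}$ has the type of $Z$. The charge matrices in the D-terms are diagonal, and are universal for the left-handed fields. It follows that $\Gamma_L,m_L^2$ are of type $L$ and $\Gamma_R,m^2_R$ are of type $R$.

We must check that this survives the change to the SCKM basis. Rephase the fields so that $y={\rm diag}(y_i)$ is positive. The change of basis is given by $E_L,E_R$ with
\begin{equation}
E_L^\dagger Z_LE_L=E_R^\dagger Z_RE_R=1,\qquad E_L^T\,y\,E_R=\hat y,
\end{equation}
where $\hat y$ is positive, diagonal and increasing. The matrices $E$ and $E^{-1}$ are bounded, so $\hat y_j\sim y_j$. The $j$th columns $v$ of $E_L^*$ and $v'$ of $E_R$ obey
\begin{equation}
y\,v'=\hat y_jZ_L^Tv,\qquad y\,v=\hat y_jZ_Rv' .
\end{equation}
For $i\ne j$ the $i$th components of these equations are
\begin{equation}
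\begin{pmatrix}-\hat y_j(Z_L)_{ii}&y_i\\ y_i&-\hat y_j(Z_R)_{ii}\end{pmatrix}
\begin{pmatrix}v_i\\ v'_i\end{pmatrix}
=\hat y_j\begin{pmatrix}p\\ p'\end{pmatrix},
\end{equation}
where $p=\sum_{l\ne i}(Z_L)_{li}v_l$ and $p'=\sum_{l\ne i}(Z_R)_{il}v'_l$. Let $t=\min(y_i/y_j,y_j/y_i)$. Since $t\lesssim\lambda^2$, the determinant is of order $\max(y_i,y_j)^2$, and
\begin{equation}\label{vv}
|v_i|\lesssim|p|+t|p'|,\qquad|v'_i|\lesssim|p'|+t|p| .
\end{equation}

Put $\mu_i=\max(|v_i|/L_{ij},|v'_i|/R_{ij})$, and let $k$ be the third index. From (\ref{alg}), $|p|\lesssim L_{ij}(1+\theta_k^2\mu_k)$ and $|p'|\lesssim R_{ij}(1+\theta_k^2\mu_k)$. Assumption 2 gives $tL_{ij}\lesssim R_{ij}\le L_{ij}$. Then (\ref{vv}), and the same inequality with $i$ and $k$ exchanged, become
\begin{equation}
\mu_i\lesssim1+\theta_k^2\mu_k,\qquad\mu_k\lesssim1+\theta_i^2\mu_i .
\end{equation}
As $\theta_i^2\theta_k^2\le\lambda^4$, both $\mu_i$ and $\mu_k$ are $O(1)$. So $E_L$ is of type $L$ and $E_R$ is of type $R$, and so are their inverses $E^\dagger Z$.

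The SCKM soft masses $E^\dagger m^2E$ now have the types claimed in (\ref{main}). Since $\D Y$ is $y$ times a diagonal matrix of order $m_{3/2}$, the trilinears take the factorised form discussed in \cite{CLP},
\begin{equation}
E_L^TAE_R=m_{3/2}\,(B\,\hat y+\hat y\,C),
\end{equation}
here with $B$ of type $L$ and $C$ of type $R$. For $i<j$ we have $y_iR_{ij}\lesssim y_jL_{ij}$ and $y_iL_{ij}\lesssim y_jR_{ij}$. This completes the proof of (\ref{main}).

The physical CKM matrix is $(E^u_L)^{-1}VE^d_L$, which keeps the hierarchy of $V$. By (\ref{Ndown}) the first two families have equal normalisations up to $O(\lambda^4)$, and the off-diagonal entries of $E_L$ add $O(\lambda^5)$ to $V_{us}$. The K\"ahler potential thus changes $|V_{us}|$ only by a relative $O(\lambda^4)$, in agreement with (\ref{need}).

No family symmetry can improve the bounds on the left-handed squark masses, on $A^d$, or on $A^u_{ij}$ with $i<j$. In terms of the canonical Yukawa matrix, the K\"ahler operator
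\begin{equation}
g(z,\bar z)\,Q^\dagger(Y^uY^{u\dagger})^TQ
\end{equation}
is invariant under any such symmetry, for any function $g$ of neutral moduli. Choose $g$ to vanish in the vacuum, with generic derivatives. It leaves the fermion masses and mixings alone. In the down basis it adds terms of order $m_{3/2}^2y_t^2|V_{ti}V_{tj}|$ to $(m^2_{LL})_{ij}$ and $m_{3/2}y_t^2|V_{ti}V_{tj}|y_j$ to $A^d_{ij}$, for all $i\ne j$. For $y^d_j\sim y_br_j$ these saturate (\ref{main}). Exchanging $u$ and $d$ gives the statements for the up sector. We do not claim that the other bounds are optimal.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
 & $u_{LL}$ & $u_{RR}$ & $d_{LL}$ & $d_{RR}$ & $e_{LL}$ & $e_{RR}$ & $A^{d,e}_{12}$ & $A^{d,e}_{21}$\\
\hline
Ref.~\cite{DKL} & $\lambda^4$ & $\lambda^4$ & $\lambda^3$ & $\lambda^4$ & $\lambda^4$ & $\lambda^3$ & $\lambda^5$ & $\lambda^5$\\
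Eq.~(\ref{main}) & $\lambda^9$ & $\lambda^{11}$ & $\lambda^5$ & $\lambda^7$ & $\lambda^5$ & $\lambda^7$ & $\lambda^9$ & $\lambda^{11}$\\
\hline
\end{tabular}
\caption{Soft terms connecting the first two families, in units of the soft scale, for $y_t\sim1$ and $y_b\sim\lambda^2$. The first row is from eqs.~(2.16)--(2.18) of the second paper of \cite{DKL}.}
\label{tab:compare}
\end{table}

Table~\ref{tab:compare} shows the $(12)$ entries, which enter $K$ and $D$ mixing and $\mu\to e\gamma$. Each one listed is smaller than in \cite{DKL}, and the trilinears are smaller by $\lambda^4$ and $\lambda^6$. Some third family entries, such as those of the left-handed sleptons, are smaller in \cite{DKL} than here.

The see-saw does not spoil the slepton bound at leading logarithmic order. For $c^\nu_i\lesssim1$, row $k$ of $Y^\nu$ is $O(y_t\theta_k)$, and $V$ and $E_L$ preserve this property. The induced term $Y^\nu XY^{\nu\dagger}$, where $X$ contains the soft masses, logarithms and loop factor, is then $O(L_{ij}\|X\|)$ however large the lepton mixing is.

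\section{Conclusions}

In a $U(1)$ or $SU(3)$ model of the usual kind, the Cabibbo angle depends on fields with F-terms. Eq.~(\ref{bound}) turns that dependence into a lower bound on the off-diagonal trilinears.

An $S_4$ family symmetry with rigid alignment removes the dependence, and can approximate any CKM matrix as closely as we wish. The primordial flavour violation is then bounded by (\ref{main}), for general K\"ahler potentials and for F-terms and D-terms of natural size. For the left-handed squarks and the down-type trilinears this is the most that a family symmetry can achieve.

The price is a large flavon sector: our example has 21 triplets and $N=19$. It fits the mixing angles rather than predicting them, and it does not embed in $SO(10)$, since $F$ and $\Fb$ transform differently. We have not constructed the Pati-Salam Higgs potential or a string embedding. Flavour conserving phases are not restricted, so electric dipole moments need a separate mechanism.

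\begin{thebibliography}{99}
\bibitem{MEG} MEG II Collaboration, Eur. Phys. J. C 85 (2025) 1177, arXiv:2504.15711.
\bibitem{KP} S. F. King and I. N. R. Peddie, \emph{The flavour problem and family symmetry}, hep-ph/0309237.
\bibitem{Aterms} S. Abel, S. Khalil and O. Lebedev, Phys. Rev. Lett. 89 (2002) 121601; G. G. Ross and O. Vives, Phys. Rev. D 67 (2003) 095013.
\bibitem{AKMR} S. Antusch, S. F. King, M. Malinsk\'y and G. G. Ross, arXiv:0807.5047.
\bibitem{FHM} F. Feruglio, C. Hagedorn and L. Merlo, arXiv:0910.4058; F. Feruglio, C. Hagedorn, Y. Lin and L. Merlo, arXiv:0911.3874.
\bibitem{MFV} G. D'Ambrosio, G. F. Giudice, G. Isidori and A. Strumia, Nucl. Phys. B 645 (2002) 155.
\bibitem{DKL} M. Dimou, S. F. King and C. Luhn, arXiv:1511.07886; arXiv:1512.09063.
\bibitem{D27} I. de Medeiros Varzielas, M. L. L\'opez-Ib\'a\~nez, A. Melis and O. Vives, arXiv:1807.00860.
\bibitem{ZF} R. Zwicky and T. Fischbacher, arXiv:0908.4182.
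\bibitem{KL} V. S. Kaplunovsky and J. Louis, Phys. Lett. B 306 (1993) 269.
\bibitem{CLP} P. H. Chankowski, O. Lebedev and S. Pokorski, hep-ph/0502076.
\bibitem{NS} Y. Nir and N. Seiberg, Phys. Lett. B 309 (1993) 337.
\bibitem{King} S. F. King, arXiv:1311.3295; arXiv:1406.7005.
\bibitem{AF} G. Altarelli and F. Feruglio, Nucl. Phys. B 741 (2006) 215.
\bibitem{AKLS} S. Antusch, S. F. King, C. Luhn and M. Spinrath, arXiv:1108.4278.
\bibitem{RG} J. Richter-Gebert, \emph{Perspectives on Projective Geometry} (Springer, 2011), chapter 5.
\bibitem{CK} M.-C. Chen and S. F. King, arXiv:0903.0125.
\bibitem{PDG} S. Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024) 030001.
\bibitem{FN} C. D. Froggatt and H. B. Nielsen, Nucl. Phys. B 147 (1979) 277.
\bibitem{BGS} L. Brizi, M. G\'omez-Reino and C. A. Scrucca, arXiv:0904.0370.
\bibitem{U2} R. Barbieri, G. Dvali and L. J. Hall, Phys. Lett. B 377 (1996) 76; R. Barbieri, G. Isidori, J. Jones-P\'erez, P. Lodone and D. M. Straub, arXiv:1105.2296.
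\end{thebibliography}

\end{document}
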